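\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bN}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fs}{\mathfrak s}
\newcommand{\dd}{\mathsf d}
\newcommand{\rr}{\mathsf r}
\newcommand{\pa}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\norm}[1]{\Vert#1\Vert}

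\title[Ideal MHD with a neutral line on the wall]{Well-posedness of the compressible ideal magnetohydrodynamic equations with a perfectly conducting wall on which the normal magnetic field changes sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the three-dimensional compressible ideal magnetohydrodynamic equations in a bounded domain with a perfectly conducting wall. The existence theory for this problem, which goes back to Yanagisawa and Matsumura, requires the normal magnetic field to vanish either identically or nowhere on each component of the wall. We allow it to change sign, so that the boundary matrix does not have constant rank. We prove local well-posedness in $C^\infty$, for data of any size, provided that the field lines bend out of the domain at the points where they are tangent to the wall. For a wall with a tangency of the opposite sign, we give arbitrarily small smooth compatible perturbations of a uniform field for which there is no $C^1$ solution.
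\end{abstract}

\maketitle

\section{Introduction}

\subsection{Eulerian formulation}
Let $\Omega=\{\phi>0\}\subset\bR^3$ be a bounded domain, where $\phi$ is smooth and $\nabla\phi\neq0$ on $\pa\Omega$. Let $\nu$ be the outer unit normal. An ideal compressible plasma in $\Omega$ obeys
\begin{equation}\label{mhd}
\begin{cases}
D_t\rho+\rho\Div u=0,\qquad D_t\fs=0,\\
\rho D_tu+\nabla\big(P+\frac12|B|^2\big)=B\cdot\nabla B,\\
D_tB=B\cdot\nabla u-B\Div u,\qquad \Div B=0,
\end{cases}
\end{equation}
where $D_t=\pa_t+u\cdot\nabla$. The unknown $U=(\rho,u,B,\fs)$ consists of the density, velocity, magnetic field and entropy. The pressure $P(\rho,\fs)$ is a smooth function on $(0,\infty)\times\bR$ with $P_\rho>0$. The wall is rigid and perfectly conducting:
\begin{equation}\label{bc}
u\cdot\nu=0,\quad (u\times B)\times\nu=0\quad\text{on }\pa\Omega,\qquad U|_{t=0}=U_0 .
\end{equation}

Given the first condition in \eqref{bc}, the second says that $(B\cdot\nu)u=0$. Since $\pa_tB=\curl(u\times B)$, it also gives $B\cdot\nu=B_0\cdot\nu$ at all times. Thus the \emph{neutral set}
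\[
\Gamma_0=\{\mathbf x\in\pa\Omega:\ B_0\cdot\nu=0\}
\]
does not move. The boundary matrix of \eqref{mhd} has rank six off $\Gamma_0$ and rank two on $\Gamma_0$. We are interested in the case where $\Gamma_0$ is a curve. For $C^1$ solutions the wall condition is then equivalent to
\begin{equation}\label{bc2}
u=0\quad\text{on }\pa\Omega .
\end{equation}

\subsection{Lagrangian reformulation}
Near a point where $B_0\ne0$ one can choose a chart $\eta_0(x,y,z)$ with $\det\nabla\eta_0>0$ and
\begin{equation}\label{chart}
B_0\circ\eta_0=\frac{\pa_x\eta_0}{\det\nabla\eta_0};
\end{equation}
see Lemma \ref{normalform}. Let $\pa_t\eta=u(t,\eta)$ and $\eta|_{t=0}=\eta_0$, and put
\[
J=\det\nabla\eta,\qquad \cA=(\nabla\eta)^{-T},\qquad \nabla_\cA=\cA\nabla .
\]
The equations for $\rho$, $\fs$ and $B$ can be integrated. With $\varrho=(\rho_0\circ\eta_0)\det\nabla\eta_0$ and $\varsigma=\fs_0\circ\eta_0$, they give
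\begin{equation}\label{frozen}
\rho\circ\eta=\varrho/J,\qquad \fs\circ\eta=\varsigma,\qquad B\circ\eta=b:=\pa_x\eta/J .
\end{equation}
The momentum equation becomes an equation for the flow map alone:
\begin{equation}\label{lag}
\cN(\eta):=\varrho\,\pa_t^2\eta-\pa_xb+J\nabla_\cA q=0,\qquad q=P(\varrho/J,\varsigma)+\tfrac12|b|^2 .
\end{equation}
Condition \eqref{bc2} says that $\eta=\eta_0$ on the wall. Conversely, if a family of diffeomorphisms solves \eqref{lag}, then \eqref{frozen} and $u\circ\eta=\pa_t\eta$ define a solution of \eqref{mhd}.

\subsection{Previous works}
Yanagisawa and Matsumura \cite{YM} (see also \cite{Y}) proved local existence for \eqref{mhd}--\eqref{bc} in the two cases where the boundary matrix has constant rank. When $B_0\cdot\nu$ vanishes nowhere, they work in the usual Sobolev spaces. When $B_0\cdot\nu\equiv0$, they use anisotropic spaces of the kind introduced by Chen \cite{Chen}. Secchi \cite{S95} proved well-posedness in these spaces in the second case, and Ohno and Shirota \cite{OS} showed that the linearized problem can then lose normal regularity.

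The total flux of $B_0$ through $\pa\Omega$ is zero. Hence, if $\pa\Omega$ is connected, these results allow no field line to cross the wall. They do not cover perturbations of a uniform field in a ball.

Boundaries with a change of rank have been studied for linear symmetric systems, under structural assumptions on the boundary matrix, by Rauch \cite{R}, Nishitani and Takayama \cite{NT} and Secchi \cite{S00}. As far as we know, there is no existence theorem for the nonlinear problem \eqref{mhd}--\eqref{bc} when $B_0\cdot\nu$ changes sign on a component of the wall. This is nevertheless the usual situation in line-tied models of the solar corona, where $\Gamma_0$ is called the polarity inversion line. That literature distinguishes arcades of short loops over $\Gamma_0$ from ``bald patches'', where a field line touches the wall from inside the plasma. Current sheets are expected to form at the latter; see Low \cite{Low} and Titov, Priest and D\'emoulin \cite{TPD}.

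Our approach comes from free boundary problems. The form \eqref{lag} is classical \cite{N}, and Gu and Wang \cite{GW} used its incompressible version to construct free surface flows. Gu \cite{Gu} combined it with Alinhac's good unknown \cite{A} to find a symmetric structure in the axially symmetric plasma--vacuum problem. He could then let the non-collinearity condition on the magnetic fields fail, provided that a sign condition holds at the points where it fails. We follow that plan for the fixed wall, with transversality in place of non-collinearity. For compressible free boundaries, Trakhinin and Wang \cite{TW} and Lindblad and Zhang \cite{LZ} treat fields that are everywhere tangent to the boundary. Wang and Xin \cite{WX} construct contact discontinuities, by Lagrangian methods, for fields that are everywhere transversal to the interface and to the walls.

\section{Main Results}
The equations \eqref{mhd} determine formally the time derivatives $u_k=\pa_t^ku|_{t=0}$ from $U_0$. By \eqref{bc2}, a smooth solution can exist only if
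\begin{equation}\label{comp}
u_k=0\quad\text{on }\pa\Omega\quad\text{for all }k\ge0 .
\end{equation}

\begin{theorem}\label{main}
There is an integer $N_0$ with the following property. Let $\lambda>0$, and let $U_0\in C^\infty(\bar\Omega)$ satisfy $\rho_0\geq\lambda$, $\Div B_0=0$, \eqref{comp} and
\begin{equation}\label{sign}
\max\big\{|B_0\cdot\nabla\phi|,\ -(B_0\cdot\nabla)^2\phi\big\}\ge\lambda\quad\text{on }\pa\Omega .
\end{equation}
Then \eqref{mhd}--\eqref{bc} has a solution $U\in C^\infty([0,T]\times\bar\Omega)$, where $T>0$ depends only on $\phi$, $P$, $\lambda$ and a bound for $\norm{U_0}_{C^{N_0}}$. It is the only $C^1$ solution. On the set of data that satisfy these hypotheses with the same bounds, the map $U_0\mapsto U$ is continuous for the $C^\infty$ topologies.
\end{theorem}

By compactness, \eqref{sign} holds for some $\lambda>0$ if and only if
\[
(B_0\cdot\nabla)^2\phi<0\quad\text{on }\Gamma_0 .
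\]
So the sign condition is imposed only where transversality fails. It says that the field lines near $\Gamma_0$ form an arcade. The next theorem shows that it cannot be dropped.

\begin{theorem}\label{main2}
Suppose that $\phi=x_1^2-x_2$ in a ball centered at the origin. Let $\chi$ be a smooth function supported in this ball and equal to $1$ near the origin. For $\varepsilon>0$ let
\[
\rho_0=1,\qquad \fs_0=0,\qquad B_0=e_1,\qquad u_0=\varepsilon\chi e^{-1/\phi}e_3 .
\]
These data are smooth and satisfy \eqref{comp}, and $(B_0\cdot\nabla)^2\phi=2$ at the origin. For no $T>0$ does \eqref{mhd}--\eqref{bc} have a solution in $C^1([0,T]\times\bar\Omega)$.
\end{theorem}

\begin{remark}
The arcade condition is open in $B_0\in C^1(\bar\Omega)$. It holds for a nonzero uniform field in any convex domain with positive principal curvatures. Theorem \ref{main} needs no smallness or symmetry. We do not treat degenerate tangencies, and we do not prove that every bald patch leads to nonexistence.
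\end{remark}

\subsection{Strategy of the proof}
By finite speed of propagation the problem is local. Near $\Gamma_0$ we may assume that the reference domain is $\{y>x^2\}$ and that the field lines are the chords $|x|<\ell:=\sqrt y$. For a uniform field with unit Alfv\'en speed, the linearized equation has the solutions
\[
a(y)\cos\frac{\pi t}{2\ell}\,\cos\frac{\pi x}{2\ell}\;e_3 .
\]
One derivative in $y$ costs $\ell^{-2}$ initially and $t\ell^{-3}$ later. This is phase mixing \cite{HP}, at a rate that is unbounded near the neutral line. We therefore use a scale of norms in which different derivatives have different weights. The proof has four steps.

First, with the good unknown $\cQ$ of the total pressure, the linearization of \eqref{lag} is a symmetric wave equation whose energy space does not depend on $\eta$. The flows of $\pa_t$, $\pa_z$ and $x\pa_x+2y\pa_y$ preserve that space. This gives estimates for any number of these tangential derivatives.

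Second, $\cQ$ solves a Neumann problem whose boundary datum carries the factor $x$, which is the normal magnetic field. Because of this factor, $\nabla\cQ$ is as regular as the other unknowns, up to tangential derivatives and a loss in the Lebesgue exponent.

Third, the equation is an ordinary differential equation along each chord, with $\nabla\cQ$ as a source and with zero values at both ends. The chords are short, and a Hardy-type inequality turns this into the gain of one weighted derivative.

Fourth, alternating the second and third steps gives a tame estimate, and a Nash--Moser iteration solves the nonlinear problem.

\section{Preliminary}

\subsection{Notation}
Let $\bN=\{0,1,\dots\}$, $\bT=\bR/\mathbb Z$, and
\[
\dd=y-x^2,\qquad \ell=\sqrt y,\qquad \cO=\{(x,y,z)\in\bR^2\times\bT:\dd>0\},\qquad \cO_R=\cO\cap\{y<R\}.
\]
The wall $\Sigma=\{\dd=0\}$ is parametrized by $(x,z)$ and carries the measure $dx\,dz$. The neutral line is $L=\{x=y=0\}$. Time ranges over $t\le1$. We use the vector fields
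\[
S=x\pa_x+2y\pa_y,\qquad Y=(\pa_t,\pa_z,S),\qquad V=\pa_x+2x\pa_y .
\]
The components of $Y$ commute. In the \emph{flat coordinates} $(x,\dd,z)$, the fields $V$ and $\pa_y$ are the first two coordinate derivatives, and $S=xV+2\dd\pa_y$. In particular $S=xV$ on $\Sigma$.

For $e,j,k\in\bN$, the \emph{order} of $\ell^e\pa_x^j\pa_y^k$ is $\max\{j+k,\ j+2k-e\}$. For $1\le R\le3$, all such operators of order at most $m$ are controlled by
\[
|F|_{m,p}=\sup_t\sum_{j+k\le m}\norm{\ell^{(j+2k-m)_+}\pa_x^j\pa_y^kF}_{L^p(\cO_R)} .
\]
We give weight $1$ to each $Y$ and weight $4$ to each unit of order. With a parameter $M\ge1$, put
\begin{gather*}
\norm F_n=\sum_{|\alpha|+4m\le n}|Y^\alpha F|_{m,\infty},\\
\norm F_{n,p}=\sum_{|\alpha|+4m\le n}M^{n-|\alpha|-4m}|Y^\alpha F|_{m,p},\qquad
[F]_{n,p}=\sum_{|\alpha|\le n}M^{n-|\alpha|}|Y^\alpha F|_{0,p}.
\end{gather*}
The parameter $M$ will measure a high norm of the coefficients. Constants in $\ls$ may depend on the indices, but never on $M$.

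Let $\fX$ be the space of smooth $\bR^3$-valued functions on $(-\infty,1]\times\bar\cO_1$ that vanish for $t\le0$. Norms of elements of $\fX$ are taken with $R=1$. The norms $\norm\cdot_n$ define the $C^\infty$ topology of $\fX$.

\subsection{Product estimates}
\begin{lemma}\label{elem}
The following hold.

\noindent$(i)$ $|FG|_{m,p}\ls\sum_{m_1+m_2=m}|F|_{m_1,\infty}|G|_{m_2,p}$.

\noindent$(ii)$ Replacing $\pa_x$ by $V$ in $|\cdot|_{m,p}$ gives an equivalent norm.

\noindent$(iii)$ $\norm{\nabla_{t,x,y,z}F}_n\ls\norm F_{n+8}$ and $\norm F_n\ls\norm F_{n+12,4}$.

\noindent$(iv)$ If $F$ is smooth and vanishes on $\Sigma$, then $\norm{F/\dd}_n\ls\norm F_{n+8}$.
\end{lemma}
\begin{proof}
For $(i)$, suppose that the Leibniz rule splits $(j,k)$ into $(j_1,k_1)$ and $(j_2,k_2)$. If $m\le j+2k$, choose $m_i\in[j_i+k_i,j_i+2k_i]$ with sum $m$. Otherwise choose $m_i\ge j_i+2k_i$ with sum $m$. In both cases the powers of $\ell$ add up correctly.

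For $(ii)$, $V^j$ is a combination of operators $x^e\pa_x^{j'}\pa_y^{k'}$ with $j'+k'\le j$ and $j'+2k'-e=j$, and $|x|\le\ell$. The same is true with $V$ and $\pa_x$ interchanged.

An ordinary derivative raises the order by at most two, which gives the first part of $(iii)$. For the second, use $\ell^e\ls y^{\lfloor e/2\rfloor}$ and apply $W^{1,4}(\cO_R)\subset L^\infty$ to $y^{\lfloor e/2\rfloor}\pa_x^j\pa_y^kY^\alpha F$. This raises the weight by at most $12$.

For $(iv)$, in flat coordinates $F/\dd=\int_0^1(\pa_yF)(x,\sigma\dd,z)\,d\sigma$. This average commutes with $Y$. It is bounded in $|\cdot|_{m,\infty}$ by $(ii)$, because $\pa_y^k$ produces a factor $\sigma^k$, while $\ell(x,\sigma\dd)\ge\sigma^{1/2}\ell(x,\dd)$ and the power of $\ell$ in the norm is at most $k$.
\end{proof}

\subsection{Extension and smoothing operators}
\begin{lemma}\label{smooth}
There is a linear extension $\cE$ from $\fX$ to smooth functions on $(-\infty,1]\times\bar\cO$ supported in $\{t\ge0,\ y\le2\}$, with $\norm{\cE F}_n\ls\norm F_n$ for all $n$. There are linear operators $\Lambda_\theta$ on $\fX$, $\theta\ge1$, such that for $n\le n'$ in $4\bN$,
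\begin{equation}\label{sm}
\norm{\Lambda_\theta F}_{n'}\ls\theta^{n'-n}\norm F_n,\qquad \norm{F-\Lambda_\theta F}_n\ls\theta^{n-n'}\norm F_{n'} .
\end{equation}
Consequently, for $n\le k\le n'$ in $4\bN$ and $\theta\geq1$,
\begin{equation}\label{interp}
\norm F_k\ls\theta^{k-n}\norm F_n+\theta^{k-n'}\norm F_{n'} .
\end{equation}
\end{lemma}
\begin{proof}
Near $y=1$ use the coordinates $\sigma=\log\ell$ and $\vartheta=x/\ell\in[-1,1]$. There $S=\pa_\sigma$, and $\norm\cdot_n$ is equivalent to the supremum of the derivatives $\pa_{t,z,\sigma}^\alpha\pa_\vartheta^m$ with $|\alpha|+4m\le n$. We let $\cE$ be Seeley's extension \cite{See} in $\sigma$, with a cutoff.

To construct $\Lambda_\theta$ we unfold the domain. By \cite{See} there are numbers $a_i$ with $\sum_i a_i(-2^i)^k=1$ and $\sum_i|a_i|2^{ik}<\infty$ for all $k\in\bN$. In flat coordinates, extend $\cE F$ to $\dd<0$ by $\sum_i a_i\,\cE F(x,-2^i\dd)$. Call the result $F^\sharp$, and set
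\[
\tilde F(x,\ell)=F^\sharp(x,\ell^2-x^2),\qquad (x,\ell)\in\bR^2 .
\]
The variables $t,z$ are suppressed, and $C^m$ below refers to $(x,\ell)$, uniformly in $t,z$. The function $\tilde F$ is smooth, compactly supported and even in $\ell$. The map $F\mapsto \tilde F$ is the composition of $\cE$ with a map that commutes with $Y$, where now $S=x\pa_x+\ell\pa_\ell$.

A derivative of $\tilde F$ of order at most $m$ is a sum of terms $V^j\pa_y^kF^\sharp$ times monomials in $(x,\ell)$ of degree $e$, with $\max\{j+k,j+2k-e\}\le m$. If $|\ell|<|x|$, the monomial is at most $|x|^e$, and $|x|\le\sqrt y$ at each reflected point. Hence in all cases
\[
\norm{Y^\alpha\tilde F}_{C^m}\ls|Y^\alpha\cE F|_{m,\infty}.
\]
Conversely, let $G(x,\ell)$ be smooth and even in $\ell$. Then $G(x,\sqrt y)$ is smooth \cite{W}, and
\[
|G(x,\sqrt y)|_{m,\infty}\ls\norm G_{C^m}.
\]
Indeed, the Taylor polynomial in $\ell$ of $\pa_x^jG$, of degree less than $m-j$, is a polynomial in $y$ with bounded coefficients. For $k\le m-j$, the operator $\pa_y^k=((2\ell)^{-1}\pa_\ell)^k$ applied to the remainder gives $O(\ell^{m-j-2k})$.

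It therefore suffices to smooth even functions on the plane, in the norms $\sum_{|\alpha|+4m\le n}\norm{Y^\alpha G}_{C^m}$. Let $I_\theta$ be convolution in $(x,\ell)$, at scale $\theta^{-4}$, with a radial Schwartz function whose Fourier transform is $1$ near the origin. Take a Schwartz function $\psi$ supported in $[0,\infty)$, with integral $1$ and all higher moments zero. (One can average dilates of the function in \cite[Chapter VI, \S3.2]{St}.) Put
\[
K_\theta G=\int_{[0,\infty)^3}\psi(\sigma_1)\psi(\sigma_2)\psi(\sigma_3)\,G\circ\exp(-\theta^{-1}\sigma\cdot Y)\,d\sigma .
\]
The maps $\exp(-\theta^{-1}\sigma\cdot Y)$ contract $(x,\ell)$, so they do not increase $C^m$ norms. Both $I_\theta$ and $K_\theta$ preserve evenness and vanishing for $t\le0$. We define $\Lambda_\theta F=(I_\theta K_\theta\tilde F)(x,\sqrt y)$.

The operator $K_\theta$ commutes with $Y$ and gains each $Y$ at the price $\theta$. By Taylor's formula, $1-K_\theta$ is $O(\theta^{-k})$ at the price of $k$ derivatives $Y$. Likewise $I_\theta$ gains $k$ derivatives in $(x,\ell)$ at the price $\theta^{4k}$, and $1-I_\theta$ is $O(\theta^{-4k})$ at the price of $k$ such derivatives. The iterated commutators of $S$ with $I_\theta$ are convolutions at the same scale whose symbols vanish near the origin, so they have both of these properties.

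If $n\in4\bN$ and $|\alpha|+4m>n$, there are $\alpha'\le\alpha$ and $m'\le m$ with $|\alpha'|+4m'=n$. This gives the first bound in \eqref{sm}. The second follows from $1-I_\theta K_\theta=(1-I_\theta)K_\theta+(1-K_\theta)$.
\end{proof}

\subsection{Hardy-type and trace inequalities}
A \emph{chord} is a segment $\{|x|\le\ell\}$ with $y,z$ fixed. If $F$ has mean zero on every chord, so does $YF$.

\begin{lemma}\label{hardy}
Let $F$ be smooth on $\bar\cO\setminus L$, with mean zero on every chord. For $m\ge0$ and $1\le p\le\infty$,
\[
|F|_{m+1,p}\ls|\pa_xF|_{m,p}+|S\pa_xF|_{m,p}.
\]
\end{lemma}
\begin{proof}
Put $G=\pa_xF$. The terms of $|F|_{m+1,p}$ that contain $\pa_x$ are bounded by $|G|_{m,p}$. It remains to estimate $\ell^e\pa_y^kF$ for $k\le m+1$ and $e=(2k-m-1)_+$. Define
\[
\langle F\rangle_i=\frac1{2\cdot4^i\,i!}\int_{-1}^1(1-\vartheta^2)^iF(\vartheta\ell,y,z)\,d\vartheta .
\]
One integration by parts gives $\pa_y\langle F\rangle_i=\langle\pa_yF\rangle_i+\langle\pa_x^2F\rangle_{i+1}$. Since $\langle F\rangle_0=0$,
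\begin{equation}\label{mean}
\langle\pa_y^kF\rangle_0=-\sum_{i=1}^k\binom ki\big\langle\pa_x^{2i-1}\pa_y^{k-i}G\big\rangle_i .
\end{equation}

Let $k\le m$. In the $i$-th term we integrate by parts $a=\min\{e,i\}$ times. No boundary terms arise, since $a\le i$. After multiplication by $\ell^e$, the term is bounded by the chord mean of
\[
\big|\ell^{e-a}\pa_x^{2i-a-1}\pa_y^{k-i}G\big| .
\]
This operator has order $\max\{k+i-a-1,\ 2k-e-1\}$. The second number is at most $m$. The first equals $k-1$ if $a=i$, and is at most $2k-e-1$ if $a=e$. So $\ell^e\langle\pa_y^kF\rangle_0$ is bounded in $L^p$ by $|G|_{m,p}$. By Poincar\'e's inequality on chords,
\[
\norm{\ell^e(\pa_y^kF-\langle\pa_y^kF\rangle_0)}_{L^p}\ls\norm{\ell^{e+1}\pa_y^kG}_{L^p}\ls|G|_{m,p}.
\]

For $k=m+1$ we use $2y\pa_y=S-x\pa_x$, which gives
\[
2\ell^{m+1}\pa_y^{m+1}F=\ell^{m-1}\pa_y^m(S-2m)F-x\ell^{m-1}\pa_y^mG .
\]
The last term is bounded by $|G|_{m,p}$. To the other we apply the case $k=m$ if $m\ge1$, and Poincar\'e's inequality if $m=0$. Since $\pa_xSF=(S+1)G$, the lemma follows.
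\end{proof}

\begin{lemma}\label{trace}
Let $F$ be smooth on $\bar\cO\setminus L$ and let $1<s<2p/3<\infty$. Then
\[
\norm{F}_{W^{1-1/s,s}(\Sigma\cap\{y<R\})}\ls|F|_{1,p}+|\pa_zF|_{0,p}.
\]
\end{lemma}
\begin{proof}
In the coordinates $(x,\ell,z)$, the set $\cO_R$ is the Lipschitz wedge $\{|x|<\ell<\sqrt R\}$, and $\Sigma$ is the graph $\ell=|x|$. The right side controls the $W^{1,p}$ norm on the wedge for the measure $\ell\,dx\,d\ell\,dz$. Since $s/(p-s)<2$, the function $\ell^{-s/(p-s)}$ is integrable on the wedge. H\"older's inequality then bounds the unweighted $W^{1,s}$ norm, and the usual trace theorem applies.
\end{proof}

\subsection{The Neumann problem}
We use the following local form of the classical $L^s$ theory, including the regularity of solutions defined by transposition; see \cite{ADN,LM5}.

\begin{lemma}\label{neumann}
Let $E$ be a smooth, symmetric, uniformly positive matrix on $\bar\cO_R$, and let $1<s<\infty$. Let $Q,G\in L^s(\cO_R)$ and $\Phi\in W^{1-1/s,s}(\Sigma\cap\{y<R\})$. Suppose that
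\begin{equation}\label{veryweak}
-\int_\cO Q\Div(E\nabla\psi)=\int_\cO G\cdot\nabla\psi+\int_\Sigma\Phi\cdot(V\psi,\pa_z\psi)
\end{equation}
for all $\psi\in C^\infty(\bar\cO)$ that are supported in $\{y<R\}$ and satisfy $E\nabla\psi\cdot\nabla\dd=0$ on $\Sigma$. Then for $R'<R$,
\[
\norm{\nabla Q}_{L^s(\cO_{R'})}\le C\big(\norm Q_{L^s}+\norm G_{L^s}+\norm\Phi_{W^{1-1/s,s}}\big).
\]
Moreover \eqref{veryweak} holds with left side $\int E\nabla Q\cdot\nabla\psi$ and with no boundary condition on $\psi$. The constant depends only on $s,R,R'$, the ellipticity constant and $\norm E_{C^1}$.
\end{lemma}

The hypothesis on $\Phi$ makes the right side of \eqref{veryweak} a bounded functional on $W^{1,s'}$, where $s'=s/(s-1)$.

\subsection{Geometry of the wall}
\begin{lemma}\label{normalform}
Assume \eqref{sign} and $\Div B_0=0$. Each point of $\pa\Omega$ is the image of a point $a_*\in\Sigma\cap\{y\le\frac12\}$ under a local, orientation preserving diffeomorphism $\eta_0$ that locally identifies $\cO$ with $\Omega$ and satisfies \eqref{chart} in $\bar\cO$.
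\end{lemma}
\begin{proof}
By \eqref{sign}, $B_0\ne0$ on $\pa\Omega$. Extend $B_0$ smoothly and choose coordinates in which $B_0=\pa_x$.

At a point of $\Gamma_0$ we have $\pa_x\phi=0$ and $\pa_x^2\phi<0$. The Morse lemma with parameters gives $\phi=\phi_0(y,z)-\tilde x^2$ with $\pa_x\tilde x>0$. Here $\nabla\phi_0\ne0$, because $\nabla\phi\neq0$. We take $\tilde x$ and $\phi_0$ as the new $x$ and $y$, and a complementary function of $(y,z)$ as the new $z$.

At any other point of the wall we may assume that $\Omega=\{\pm x>0\}$ and that $y$ is near $\frac12$. We then take $x\mp\sqrt y$ as the new $x$.

In both cases $\Omega$ becomes $\{y>x^2\}$, and the sign of $z$ can be chosen to give the right orientation. Moreover $B_0\circ\eta_0=\beta\,\pa_x\eta_0/\det\nabla\eta_0$ with $\beta>0$. The equation $\Div B_0=0$ says that $\beta=\beta(y,z)$ in $\bar\cO$. Replacing $z$ by $\int_0^z\beta(y,z')\,dz'$ makes $\beta=1$.
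\end{proof}

\section{The linearized system}

\subsection{The model problem}
We fix smooth functions $\varrho>0$ and $\varsigma$ on $\bar\cO$ that are constant for $y\ge1$. We also fix a map $\eta^a$, defined for $t\le1$, which is the sum of a time-independent affine map and a smooth function on $\bar\cO$ supported in $\{y\le1\}$. We assume that its derivatives are bounded and that $\det\nabla\eta^a\ge c>0$. Only derivatives of $\eta$ occur in $\cN$, so the affine part need not be periodic in $z$.

Constants below depend on these objects through the lower bounds and through finitely many derivatives, the number depending on the indices of the estimate. For $g\in\fX$ with $\norm g_{36}$ small, put
\[
\eta=\eta^a+\dd\,\cE g .
\]
Then $J\ge c/2$. The main linear result is the following.

\begin{theorem}\label{tame}
Let $\mu=72$. There is $\delta>0$ such that, for $g\in\fX$ with $\norm g_\mu\le\delta$, there is a linear map $\Psi(g):\fX\to\fX$ with $\cN'(\eta)(\dd\,\Psi(g)f)=f$ in $\cO_1$ and
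\begin{equation}\label{tameest}
\norm{\Psi(g)f}_n\ls\norm f_{n+\mu}+\norm g_{n+\mu}\norm f_\mu,\qquad n\in4\bN .
\end{equation}
\end{theorem}

By a \emph{coefficient} we mean a fixed smooth function of $(t,x,y,z)$ and of the derivatives of $\eta$ of orders one to four. We write $\lin(F_1,F_2,\dots)$ for a linear combination of the components of $F_1,F_2,\dots$ with such coefficients. Fix a positive $N\in4\bN$ and set
\begin{equation}\label{Mdef}
M=(1+\norm g_{N+36})^{1/N}.
\end{equation}
Apply \eqref{interp} between $36$ and $N+36$ with $\theta=M$, rounding indices up to $4\bN$. This gives $\norm g_{k+32}\ls M^k$ for $0\le k\le N$. By Lemma \ref{elem} and the chain rule, every coefficient $c$ satisfies $\norm c_k\ls M^k$ for $k\le N$. Hence
\begin{equation}\label{mult}
\norm{cF}_{n,p}\ls\norm F_{n,p},\qquad [cF]_{n,p}\ls[F]_{n,p},\qquad n\le N .
\end{equation}
Until the end of Section \ref{est}, all indices $n$ of norms are at most $N$.

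\subsection{The good unknown and the symmetric structure}
Let $\xi$ be a variation of $\eta$, and put $\zeta=J\cA^T\xi$. By the Piola identity, the variations of $J$ and $b$ are
\[
\dot J=\Div\zeta,\qquad \dot b=J^{-1}(\pa_x\xi-b\dot J).
\]
The variation of $q$ is $b\cdot\dot b-\gamma\dot J$, where $\gamma=\varrho P_\rho/J^2>0$. Its good unknown in the sense of Alinhac \cite{A} is
\begin{equation}\label{good}
\cQ=b\cdot\dot b-\gamma\dot J-\xi\cdot\nabla_\cA q .
\end{equation}
The variation of $\nabla_\cA q$ is $\nabla_\cA\cQ+H\xi$, where $H=\nabla_\cA^2q$ is symmetric. Thus the linearized equation is
\begin{equation}\label{linear}
\cN'(\eta)\xi=\varrho\,\pa_t^2\xi-\pa_x\dot b+J\nabla_\cA\cQ+\dot J\,\nabla_\cA q+JH\xi=f .
\end{equation}
Here $f$ is smooth and supported in $\{t\ge0,\ y\le2\}$.

Test the spatial part of \eqref{linear} with $\xi'\in C_c^\infty(\cO)$, and let $\dot b',\dot J'$ be the corresponding variations. The result is
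\begin{equation}\label{form}
\int_\cO J\,\dot b\cdot\dot b'+\gamma\dot J\dot J'+(\xi\cdot\nabla_\cA q)\dot J'+(\xi'\cdot\nabla_\cA q)\dot J+JH\xi\cdot\xi' .
\end{equation}
This form is symmetric, as in the energy principle of ideal MHD \cite{FR}. The map $\eta$ need not be a solution for this.

Put $\Pi\zeta=(\zeta,\pa_x\zeta,\Div\zeta)$, and let $\mathcal H$ be the completion of $C_c^\infty(\cO;\bR^3)$ in the norm $\norm{\Pi\zeta}_{L^2(\cO)}$. This space does not depend on $t$ or $\eta$. The form \eqref{form} equals $\int A\Pi\zeta\cdot\Pi\zeta'$, where $A$ is a symmetric matrix with $A\Pi\zeta\cdot\Pi\zeta\ge c|\Pi\zeta|^2-C|\zeta|^2$. Multiplying \eqref{linear} by $J^{-1}(\nabla\eta)^T$, we obtain
\begin{equation}\label{wave}
\mathcal W\zeta:=m_2\pa_t^2\zeta+m_1\pa_t\zeta+m_0\zeta+\Pi^*A\Pi\zeta=J^{-1}(\nabla\eta)^Tf\quad\text{in }\mathcal H',
\end{equation}
where $m_2$ is symmetric and uniformly positive. The matrices $m_i$ and $A$ involve at most three derivatives of $\eta$, and they are constant for $y\ge2$.

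This is a second order evolution equation of the standard variational type \cite[Chapter 3, \S8]{LM}. Galerkin's method, applied to the equation and its time derivatives, gives a unique solution $\zeta\in C^\infty((-\infty,1];\mathcal H)$ that vanishes for $t\le0$. We shall estimate
\[
w=(\xi,\pa_x\xi,\cQ).
\]
In \eqref{good}, the total coefficient of $\dot J$ is $-(\gamma+|b|^2/J)\neq0$. Hence $w=\lin(\Pi\zeta)$ and $\Pi\zeta=\lin(w)$.

\section{Estimates for the linearized system}\label{est}
In each local inequality of this section, the left side is taken over $\cO_{R'}$ and the right side over $\cO_R$, for any $1\le R'<R\le3$. Each final estimate uses finitely many such steps. Each inequality includes the assertion that the left side is finite when the right side is.

\subsection{Tangential estimates}
\begin{proposition}\label{tang}
It holds that $[w]_{n,2}\ls[f]_{n,2}$, where the norm of $f$ is taken over $\cO_3$.
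\end{proposition}
\begin{proof}
Suppose that $\mathcal W\zeta=F_1+\Pi^*F_2$, with everything zero for $t\le0$. Test with $\pa_t\zeta$ and integrate the term with $F_2$ by parts in time. Gronwall's inequality gives
\begin{equation}\label{energy}
\norm{\pa_t\zeta(t)}_{L^2(\cO)}+\norm{\Pi\zeta(t)}_{L^2(\cO)}\ls\int_0^t\norm{F_1}_{L^2(\cO)}+\norm{\pa_tF_2}_{L^2(\cO)} .
\end{equation}

Let $\cL=(\pa_t,\ \pa_z,\ S-\operatorname{diag}(1,2,0))$ be the Lie derivatives of a vector field along $Y$. We have $\Div\cL_3\zeta=S\Div\zeta$ and $\pa_x\cL_3\zeta=(\cL_3+1)\pa_x\zeta$. Thus $\Pi\cL_i=(Y_i+C_i)\Pi$ with constant matrices $C_i$. In particular $\cL_2$ and $\cL_3$ generate strongly continuous groups on $\mathcal H$.

For $i=2,3$, the field $e^{\sigma\cL_i}\zeta$ solves an equation of the form \eqref{wave}. Its matrices depend smoothly on $\sigma$ in $L^\infty$, since $m_0,m_1,m_2,A$ are smooth and constant outside a compact set. Apply \eqref{energy} to difference quotients in $\sigma$ and to their time derivatives. Induction on the number of spatial derivatives gives $\cL^\alpha\zeta\in C^\infty((-\infty,1];\mathcal H)$ for all $\alpha$.

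We may now commute. For $|\alpha|=k$ we get $\mathcal W\cL^\alpha\zeta=F_1+\Pi^*F_2$. Up to constant matrices, $F_1$ consists of derivatives $Y^\beta$, $|\beta|\le k$, of the right side of \eqref{wave}, and of terms $(Y^\beta m_i)\pa_t^i\cL^{\alpha'}\zeta$. Likewise $F_2$ consists of terms $(Y^\beta A)\Pi\cL^{\alpha'}\zeta$. In these terms $|\alpha'|<k$ and $|\beta|+|\alpha'|\le k$. First derivatives of $m_i$ and $A$ are still coefficients, so
\[
|Y^\beta m_i|+|Y^\beta A|\ls M^{k-|\alpha'|-1},\qquad |\pa_tY^\beta A|\ls M^{k-|\alpha'|}.
\]
Since $\pa_t=\cL_1$, it follows from \eqref{energy} that
\[
e(t)=\sum_{|\alpha|\le n}M^{n-|\alpha|}\big(\norm{\pa_t\cL^\alpha\zeta}_{L^2}+\norm{\Pi\cL^\alpha\zeta}_{L^2}\big)
\]
satisfies $e(t)\ls[f]_{n,2}+\int_0^te$. Gronwall's inequality and \eqref{mult} finish the proof.
\end{proof}

\subsection{Pressure estimates}
Let $\omega=\cA^T\xi=\zeta/J\in\mathcal H$, and define
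\[
h=\pa_x\omega-e_1\Div\omega .
\]
This is the pullback of the Eulerian variation of $B$, and $h=\lin(w)$. Approximating $\omega$ by elements of $C_c^\infty(\cO)$, we find
\begin{equation}\label{divh}
\int_\cO h\cdot\nabla\psi=0\qquad\text{for all }\psi\in C_c^\infty(\bar\cO).
\end{equation}
Since $J\cA^Tb=e_1$, we have $J\cA^T\dot b=h+\lin(\xi)$. Multiplying \eqref{linear} by $J\cA^T$ therefore gives
\begin{equation}\label{gradQ}
E\nabla\cQ=\pa_xh+G,\qquad E=J^2\cA^T\cA,\qquad G=\lin(f,\pa_t^2\xi,w).
\end{equation}
Eliminating $\dot J$ by \eqref{good}, we also get
\[
J\dot b=\Big(I-\frac{b\otimes b}{|b|^2+J\gamma}\Big)\pa_x\xi+\lin(\cQ,\xi).
\]
The matrix here is invertible, so \eqref{linear} yields
\begin{equation}\label{ode}
\pa_x^2\xi=\lin(\nabla\cQ,f,\pa_t^2\xi,w).
\end{equation}

We begin with an estimate that degenerates on $L$. Let $\rr=(x,2y,0)$ and $\rr^\perp=(2y,-x,0)$.

\begin{lemma}\label{alg}
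The function $w$ is smooth on $\bar\cO\setminus L$. On $\Sigma\setminus L$ we have $\xi=0$ and $h\cdot\nabla\dd=0$. For $2\le p<\infty$,
\begin{equation}\label{xh}
\sum_{|\alpha|\le n}M^{n-|\alpha|}\big(|Y^\alpha(xh)|_{1,p}+|\pa_zY^\alpha(xh)|_{0,p}\big)\ls[w]_{n+2,p}+[f]_{n,p}.
\end{equation}
\end{lemma}
\begin{proof}
From $\Div h=0$ we get $\rr^\perp\cdot\pa_xh=-Sh_2-2y\pa_zh_3$. Hence
\begin{equation}\label{three}
\rr\cdot\nabla\cQ=S\cQ,\qquad e_3\cdot\nabla\cQ=\pa_z\cQ,\qquad \rr^\perp\cdot E\nabla\cQ=\rr^\perp\cdot G-Sh_2-2y\pa_zh_3 .
\end{equation}
The vectors $\rr,\rr^\perp,e_3$ are orthogonal, and $\rr^\perp\cdot E\rr^\perp\ge c|\rr|^2$. So \eqref{three} can be solved for $\nabla\cQ$ off $L$. With \eqref{ode}, this expresses $\pa_xw$ through $f$ and $Y^\alpha w$, $|\alpha|\le2$, with factors that are smooth on $\bar\cO\setminus L$.

By Proposition \ref{tang} and induction on $j$, all $\pa_x^jY^\alpha w$ are locally square integrable on $\bar\cO\setminus L$. There $\pa_x$ and $Y$ span all directions, so $w$ is smooth. Since $\omega\in\mathcal H$, it belongs to $H_0^1$ of almost every chord. Thus $\omega$ and $\xi$ vanish on $\Sigma\setminus L$. On that set $\nabla\omega=\pa_y\omega\otimes\nabla\dd$, which gives $h\cdot\nabla\dd=0$.

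Next apply $Y^\alpha$ to \eqref{three}. Since $|Y^\beta\rr|+|Y^\beta\rr^\perp|\ls|\rr|$, induction on $|\alpha|$ gives
\[
\sum_{|\alpha|\le n}M^{n-|\alpha|}\big|\,|\rr|\,Y^\alpha\nabla\cQ\big|_{0,p}\ls[w]_{n+2,p}+[f]_{n,p}.
\]
By \eqref{gradQ} and $|x|\le|\rr|$, the same bound holds for $x\pa_xY^\alpha h$. Now $Y^\alpha(xh)$ is a combination of terms $xY^{\alpha'}h$ with $\alpha'\le\alpha$, and
\[
\ell\pa_y(xF)=\frac x{2\ell}(SF-x\pa_xF),\qquad |x|\le\ell .
\]
This proves \eqref{xh}.
\end{proof}

\begin{lemma}\label{bvp}
At each time, $\cQ$ satisfies \eqref{veryweak} with $E,G$ from \eqref{gradQ} and $\Phi=2x(h_1,h_3)|_\Sigma$.
\end{lemma}
\begin{proof}
By Lemmas \ref{alg} and \ref{trace} with $p=2$, the function $\Phi$ is locally integrable. Let $\psi$ be as in Lemma \ref{neumann}. Let $\chi_\varepsilon=\chi(y/\varepsilon)$, where $\chi$ vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. We multiply \eqref{gradQ} by $\chi_\varepsilon\nabla\psi$ and integrate. On the left,
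\[
\int\chi_\varepsilon E\nabla\cQ\cdot\nabla\psi=-\int\chi_\varepsilon\cQ\Div(E\nabla\psi)-\int\cQ\,\pa_y\chi_\varepsilon\,(E\nabla\psi)_2 .
\]
Here $(E\nabla\psi)_2=E\nabla\psi\cdot\nabla\dd+2x(E\nabla\psi)_1=O(\ell)$, and $\cO_{2\varepsilon}$ has volume $O(\varepsilon^{3/2})$. So the last integral is $O(\varepsilon^{1/4}\norm\cQ_{L^2})$. On the right,
\[
\int\chi_\varepsilon\pa_xh\cdot\nabla\psi=-\int\chi_\varepsilon h\cdot\nabla\pa_x\psi+\int_\Sigma2x\chi_\varepsilon\,h\cdot\nabla\psi .
\]
The first term tends to zero by \eqref{divh}. On $\Sigma$ we have $h_2=2xh_1$, and hence $h\cdot\nabla\psi=h_1V\psi+h_3\pa_z\psi$. Letting $\varepsilon\to0$ proves the lemma.
\end{proof}

\begin{proposition}\label{press}
Let $2\le p<\infty$ and $1<s<2p/3$. Then
\begin{equation}\label{p1}
[\nabla\cQ]_{n,s}+[\pa_x^2\xi]_{n,s}\ls[w]_{n+2,p}+[f]_{n,p}.
\end{equation}
If moreover $s>3$, then
\begin{equation}\label{p2}
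\norm{\nabla\cQ}_{n,s}+\norm{\pa_x^2\xi}_{n,s}\ls\norm w_{n+2,p}+\norm f_{n,p}.
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{ode} and \eqref{mult} it suffices to estimate $\nabla\cQ$. Let $\mathcal R$ be the right side of the inequality to be proved. The corresponding norm of $G$, of index $n$, is $O(\mathcal R)$. Consider the operators $Z=V^iY^\alpha$ of weight $|Z|=4i+|\alpha|\le n$. For \eqref{p1} we use only $i=0$.

\emph{Step 1: the boundary datum.} We claim that
\begin{equation}\label{bdry}
M^{n-|Z|}\norm{Z\Phi}_{W^{1-1/s,s}}\ls\mathcal R .
\end{equation}
For $i=0$ this follows from \eqref{xh} and Lemma \ref{trace}. For $i\ge1$ we use the identity
\[
V(xF)=(S+1)F\quad\text{on }\Sigma .
\]
It shows that $Z\Phi$ is the trace of a combination of terms $V^{i-1}Y^{\alpha'}h$ with $|\alpha'|\le|\alpha|+1$. By Lemmas \ref{trace} and \ref{elem}, these traces are bounded by the norms $|Y^{\alpha''}h|_{i,p}$ with $|\alpha''|\le|\alpha|+2$. This gives \eqref{bdry}.

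These derivatives were computed off $L$, but they are also the distributional derivatives on $\Sigma$. For $Y$ this holds because $S=x\pa_x$ on $\Sigma$. For $V$ it holds because functions in $W^{1-1/s,s}(\Sigma)$ are continuous when $s>3$, so that no jump occurs at $x=0$.

\emph{Step 2: derivatives along the wall.} Write the variational form of \eqref{veryweak} in flat coordinates. There the flows of $V$ and $Y$ are translations and dilations that preserve the wall. Differentiating along them, we find that $Z\cQ$ solves a problem of the same form. Up to constant matrices, its boundary datum consists of terms $Z'\Phi$. Its interior datum consists of terms $Z'G$, and of terms $(Z''E)\nabla Z'\cQ$ in which $Z'$ is shorter than $Z$. In each term the total weight is at most $|Z|$.

We argue by induction on the length of $Z$. Each differentiation is justified by applying Lemma \ref{neumann} to difference quotients. That lemma, \eqref{bdry} and $|Z''E|\ls M^{|Z''|}$ give
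\begin{equation}\label{tanQ}
M^{n-|Z|}|\nabla Z\cQ|_{0,s}\ls\mathcal R .
\end{equation}
This proves \eqref{p1}.

\emph{Step 3: the remaining derivatives.} Let $W=(V\cQ,\pa_y\cQ,\pa_z\cQ)$. The equation $\Div(E\nabla\cQ)=\Div G$ can be solved for $\pa_y^2\cQ$ in flat coordinates. Hence
\[
\pa_yW=\lin(VW,\pa_zW,W,VG,\pa_yG,\pa_zG,G).
\]
Let $\ell^eV^j\pa_y^k$ have order at most $m$, with $k\ge1$ and $|\alpha|+4m\le n$. Apply $\ell^eV^j\pa_y^{k-1}Y^\alpha$ to this identity. Replacing one $\pa_y$ by $V$ does not raise the order. Replacing it by $\pa_z$ lowers the order by at least one and adds one $Y$. So every resulting term has total weight at most $|\alpha|+4m$, and the terms containing $W$ carry at most $k-1$ derivatives $\pa_y$ on $W$. Distribute the weights as in Lemma \ref{elem}$(i)$. Induction on $k$, starting from \eqref{tanQ}, gives $\norm W_{n,s}\ls\mathcal R$. This proves \eqref{p2}.
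\end{proof}

\subsection{Pointwise bounds for tangential derivatives}
\begin{proposition}\label{sup}
It holds that $[w]_{n,\infty}\ls[f]_{n+16,\infty}$, where the norm of $f$ is taken over $\cO_3$.
\end{proposition}
\begin{proof}
In the coordinates $\sigma=\log\ell$, $\vartheta=x/\ell$, the volume element is $2\ell^3d\sigma\,d\vartheta\,dz$ and $S=\pa_\sigma$. The one-dimensional Sobolev inequality in $\sigma$ and in $z$ gives
\[
\ell^3\int_{-1}^1|F(\vartheta\ell,y,z)|^s\,d\vartheta\ls\sum_{|\beta|\le2}|Y^\beta F|_{0,s}^s .
\]
We apply this to $F=\pa_x^2Y^\alpha\xi$. Since $Y^\alpha\xi$ vanishes at both ends of each chord, we obtain for $|\alpha|\le n$
\[
M^{n-|\alpha|}\big(|Y^\alpha\xi|+|\pa_xY^\alpha\xi|\big)\ls\ell^{1-3/s}[\pa_x^2\xi]_{n+2,s}.
\]
Let $p_1\le\infty$ satisfy $1/p_1>1/s-1/3$. Then $\ell^{1-3/s}\in L^{p_1}(\cO_R)$. Also $W^{1,s}(\cO_R)\subset L^{p_1}$, which we use for $Y^\alpha\cQ$. By \eqref{p1},
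\[
[w]_{n,p_1}\ls[w]_{n+4,p}+[f]_{n+2,p}\qquad\text{if }\ 2\le p<\infty,\quad \frac1{p_1}>\frac3{2p}-\frac13 .
\]
The map $\tau\mapsto\frac32\tau-\frac13$ sends $\frac12$ successively to $\frac5{12}$, $\frac7{24}$, $\frac5{48}$ and a negative number. Four applications therefore lead from $p=2$ to $p=\infty$. Proposition \ref{tang} completes the proof.
\end{proof}

\subsection{Normal estimates}
\begin{proposition}\label{normal}
For $4\le s<\infty$ it holds that $\norm w_{n,s}\ls[w]_{n,\infty}+\norm f_{n,\infty}$.
\end{proposition}
\begin{proof}
We use induction on $n$, for all $s$ at once. If $n<4$, then $\norm w_{n,s}=[w]_{n,s}$. Let $n\ge4$ and $|\alpha|+4(m+1)\le n$, and put $F=Y^\alpha\xi$.

Both $\pa_xF$ and $\pa_x(xF)=F+x\pa_xF$ have mean zero on every chord. Lemma \ref{hardy} gives
\[
|F|_{m+1,s}+|\pa_xF|_{m+1,s}\ls\sum_{i=0}^1\big(|S^i\pa_x^2F|_{m,s}+|S^i\pa_xF|_{m,s}\big).
\]
Directly from the definition,
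\[
|Y^\alpha\cQ|_{m+1,s}\ls|\nabla Y^\alpha\cQ|_{m,s}+|Y^\alpha\cQ|_{0,s}.
\]
Multiply these inequalities by $M^{n-|\alpha|-4(m+1)}$ and sum. Using \eqref{p2} with $p=2s$, we obtain
\begin{align*}
\norm w_{n,s}&\ls[w]_{n,s}+\norm w_{n-3,s}+\norm{\nabla\cQ}_{n-3,s}+\norm{\pa_x^2\xi}_{n-3,s}\\
&\ls[w]_{n,\infty}+\norm w_{n-1,2s}+\norm f_{n,\infty}.
\end{align*}
The induction hypothesis bounds $\norm w_{n-1,2s}$.
\end{proof}

\subsection{Proof of Theorem \ref{tame}}
Given $f\in\fX$, let $\xi$ be the solution of \eqref{linear} with source $\cE f$. Lemma \ref{elem}$(iii)$ and Propositions \ref{sup} and \ref{normal} give, on $\cO_1$,
\[
\norm\xi_k\ls\norm{\cE f}_{k+28,\infty}\qquad\text{for }k+28\le N .
\]
Since $N$ is arbitrary, $\xi$ is smooth on $\bar\cO_1$, including $L$, and it vanishes on $\Sigma$. Set $\Psi(g)f=\xi/\dd$.

For $n\in4\bN$ take $N=n+36$. We use Lemma \ref{elem}$(iv)$, and then \eqref{interp} between $4$ and $N+4$ with $\theta=M$. This gives
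\[
\norm{\Psi(g)f}_n\ls\sum_{k\le N}M^{N-k}\norm f_k\ls M^N\norm f_4+\norm f_{N+4}.
\]
By \eqref{Mdef}, $M^N=1+\norm g_{n+72}$. This proves \eqref{tameest}.\qed

\section{Local well-posedness of \eqref{mhd}--\eqref{bc}}

\subsection{The nonlinear model problem}
\begin{proposition}\label{NM}
There is $\varepsilon_*>0$ such that, for every $f\in\fX$ with $\norm f_{24\mu}\le\varepsilon_*$, there is $g\in\fX$ with $\norm g_{2\mu}\le\delta$ and
\[
\cN(\eta^a+\dd g)=\cN(\eta^a)+f\quad\text{in }\cO_1 .
\]
The number $\varepsilon_*$ depends on $\eta^a,\varrho,\varsigma$ only through the lower bounds and a fixed number of derivatives. Each norm of $g$ is bounded in terms of finitely many derivatives of $\eta^a,\varrho,\varsigma$ and $f$.
\end{proposition}
\begin{proof}
We use Moser's scheme \cite{M}, arranged as in \cite{SR}. Let $\cF(g)=\cN(\eta^a+\dd g)-\cN(\eta^a)-f\in\fX$. All indices below lie in $4\bN$. Since $\cN(\eta)$ is a coefficient,
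\[
\norm{\cF(g)}_n\ls1+\norm g_{n+\mu}+\norm f_n\qquad\text{if }\norm g_\mu\le\delta .
\]
Since $\cF$ is a differential operator of second order, Lemma \ref{elem} gives, for $\norm g_{2\mu},\norm v_{2\mu}\le\delta/2$,
\[
\norm{\cF'(g)v}_\mu\ls\norm v_{2\mu},\qquad\norm{\cF(g+v)-\cF(g)-\cF'(g)v}_\mu\ls\norm v_{2\mu}^2 .
\]
Let $\theta_0\ge2$ and $\theta_{k+1}=\theta_k^{3/2}$. Define
\[
g_0=0,\qquad v_k=-\Psi(g_k)\cF(g_k),\qquad g_{k+1}=g_k+\Lambda_{\theta_k}v_k .
\]
We prove by induction that
\begin{equation}\label{ind}
\norm{g_k}_{2\mu}\le\delta/2,\qquad\norm{\cF(g_k)}_\mu\le\theta_k^{-10\mu}.
\end{equation}
This holds for $k=0$ if $\varepsilon_*=\theta_0^{-10\mu}$. Assume it up to $k$. By \eqref{tameest}, for $j\le k$,
\[
\norm{v_j}_0\le C\theta_j^{-10\mu},\qquad\norm{v_j}_n\le C_n(1+\norm{g_j}_{n+2\mu}),
\]
where $C_n$ depends on a bound for $\norm f_{n+\mu}$. By \eqref{sm},
\[
1+\norm{g_{j+1}}_{n+2\mu}\le C_n\theta_j^{2\mu}(1+\norm{g_j}_{n+2\mu}).
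\]
Now $\prod_{j<k}\theta_j\le\theta_k^2$ and $C_n^k\le C_n'\theta_k^\mu$. Hence $\norm{v_k}_n\le C_n''\theta_k^{5\mu}$, with $C_n''$ independent of $k$ and $\theta_0$.

Also $\norm{\Lambda_{\theta_j}v_j}_{2\mu}\le C\theta_j^{-8\mu}$, and the sum of these bounds is at most $\delta/2$ if $\theta_0$ is large. Taking $n=23\mu$, we get
\[
\norm{\cF(g_{k+1})}_\mu\ls\norm{(1-\Lambda_{\theta_k})v_k}_{2\mu}+\norm{\Lambda_{\theta_k}v_k}_{2\mu}^2\ls\theta_k^{-16\mu}=\theta_k^{-\mu}\theta_{k+1}^{-10\mu}.
\]
For large $\theta_0$ this proves \eqref{ind} for $k+1$.

Finally, \eqref{interp} gives $\norm{v_k}_n\ls\norm{v_k}_0^{1/2}\norm{v_k}_{2n}^{1/2}\ls\theta_k^{-5\mu/2}$ for every $n$. Thus $g_k$ converges in $\fX$ to a zero of $\cF$, with the stated bounds.
\end{proof}

\subsection{Local uniqueness}
Let $\mathbb B_r$ be a ball of radius $r$ with a fixed center.

\begin{lemma}\label{uniq}
Let $U,U'$ be $C^1$ solutions of \eqref{mhd} on $[0,T]\times(\bar\Omega\cap\bar{\mathbb B}_r)$, with positive densities and with $u=u'=0$ on $\pa\Omega$. There are $c_0$ and $C$, depending only on $T$, their $C^1$ norms and the lower bounds of the densities, such that
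\[
\norm{(U-U')(t)}_{L^2(\Omega\cap\mathbb B_{r-c_0t})}\le C\norm{(U-U')(0)}_{L^2(\Omega\cap\mathbb B_r)} .
\]
\end{lemma}
\begin{proof}
In the variables $(P,u,B,\fs)$, the evolution equations in \eqref{mhd} are symmetric hyperbolic. For the difference $(\hat P,\hat u,\hat B,\hat\fs)$ of the two solutions, the energy flux through the wall is
\[
(\hat u\cdot\nu)(\hat P+B\cdot\hat B)-(B\cdot\nu)\,\hat u\cdot\hat B=0 .
\]
The usual energy estimate in a cone therefore applies.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\emph{Step 1: an approximate solution.} By Borel's construction there is a smooth field
\[
u^a=\sum_k\chi(\lambda_kt)\frac{t^k}{k!}u_k
\]
with $\pa_t^ku^a|_{t=0}=u_k$ for all $k$. Here $\chi\in C_c^\infty(-2,2)$ equals $1$ on $[-1,1]$. By \eqref{comp}, $u^a=0$ on $\pa\Omega$. Given an integer $N_1$, we take $\lambda_k=1$ for $k\le N_1$, and take the other $\lambda_k$ so large that their terms sum to at most $1$ in $C^{N_1}$. Then $\norm{u^a}_{C^{N_1}}$ is controlled by finitely many derivatives of $U_0$.

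Multiply $u^a$ by $\chi(t/\tau)$, and let $X^a$ be the flow of the result. It fixes $\pa\Omega$ pointwise, and $X^a-\mathrm{id}=O(\tau)$ in $C^1(\bar\Omega)$ for all $t$. The density, entropy and magnetic field transported by $X^a$ solve their equations in \eqref{mhd} exactly. Their Taylor series at $t=0$ are therefore those of the formal solution. Hence the momentum equation holds to infinite order at $t=0$.

\emph{Step 2: solutions near the wall.} Take a chart $\eta_0$ near $a_*$ from Lemma \ref{normalform}, and let $\eta_*$ be its affine approximation at $a_*$. Let $\chi_1$ be a cutoff at a small scale $r$, equal to $1$ near $a_*$. Put
\[
\eta^a=\eta_*+\chi_1(X^a\circ\eta_0-\eta_*).
\]
Then $\nabla\eta^a-\nabla\eta_*=O(r+\tau/r)$. We fix $r$, and then $\tau$, so that $\det\nabla\eta^a$ is bounded below. We use $\chi_1$ in the same way to join $\varrho$ and $\varsigma$ to their values at $a_*$.

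Let $\chi_2$ equal $1$ near $a_*$ and be supported in the interior of $\{\chi_1=1\}$. By Step 1,
\[
f=-\mathbf 1_{t>0}\,\chi(t/T)\,\chi_2\,\cN(\eta^a)
\]
belongs to $\fX$. By Taylor's formula $\norm f_{24\mu}\ls T$. For small $T$, Proposition \ref{NM} gives $\eta=\eta^a+\dd g$ with $\cN(\eta)=0$ near $a_*$ for $0\le t\le T$. Near $a_*$ we also have $\eta(0)=\eta_0$, $\pa_t\eta(0)=u_0\circ\eta_0$, and $\eta=\eta_0$ on $\Sigma$.

Extend $\eta(t)\circ\eta_0^{-1}$ by the identity outside $\Omega$. Near $\eta_0(a_*)$ it differs from the identity by $O(t)$ in the Lipschitz norm. For small $t$ it is therefore a diffeomorphism between relative neighborhoods of $\eta_0(a_*)$ in $\bar\Omega$, and its image contains a fixed such neighborhood. There \eqref{frozen} defines a smooth solution of \eqref{mhd} and \eqref{bc2} with data $U_0$.

\emph{Step 3: patching.} Cover $\pa\Omega$ by finitely many of these neighborhoods. For the rest of $\Omega$, extend $U_0$ smoothly to $\bR^3$, with positive density and constant outside a compact set. Solve the symmetric hyperbolic Cauchy problem by Kato's theorem \cite{K}. The solution is smooth on a time interval controlled by an $H^3$ norm of the data and the lower bound of the density. Since $D_t(\rho^{-1}\Div B)=0$, it has $\Div B=0$ on any given compact subset of $\Omega$ for a short time.

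We now have local solutions on a finite open cover of $\bar\Omega$. Choose $r_0>0$ so that every relative ball of radius $r_0$ lies in a member of the cover. Define $U(t,\mathbf x)$ by any local solution whose domain contains the ball of radius $r_0$ about $\mathbf x$. By Lemma \ref{uniq}, for $c_0T<r_0/2$ this is well defined, and $U$ agrees with a single local solution near each point. So $U$ is a smooth solution on $[0,T]\times\bar\Omega$.

\emph{Step 4: uniformity, uniqueness and continuity.} The charts at points of $\Gamma_0$ have size and derivatives controlled by $\lambda$ and by norms of $B_0$. Suppose that $|B_0\cdot\nabla\phi|$ is very small at a point of the wall. By \eqref{sign}, its derivative along the tangential part of $B_0$ is then at least $\lambda/2$ in size, so the point is close to $\Gamma_0$. Thus $B_0$ is uniformly transversal outside the neighborhoods of $\Gamma_0$, and the other charts are controlled as well.

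Every smallness condition above involves a fixed number of derivatives. This determines $N_1$ and $N_0$, and gives the stated dependence of $T$. For data in a bounded subset of $C^\infty$, the $\lambda_k$ can be chosen uniformly, and the solutions then form a bounded subset of $C^\infty$.

By Lemma \ref{normalform}, $\Gamma_0$ is empty or a union of curves, so every $C^1$ solution satisfies \eqref{bc2}. Lemma \ref{uniq} with a large ball gives uniqueness and Lipschitz dependence in $L^2$. Interpolation with the bounds in $C^\infty$ gives continuous dependence.\qed

\section{Nonexistence at a bald patch}
\begin{proof}[Proof of Theorem \ref{main2}]
The data agree with the static solution $(1,0,e_1,0)$ to infinite order on $\pa\Omega$, so \eqref{comp} holds. Suppose that a $C^1$ solution exists. Near the origin $\Gamma_0$ is the $x_3$-axis, so $u=0$ on the wall there. The domain and the data are independent of $x_3$ near the origin. Comparing the solution with its small translates by Lemma \ref{uniq}, we see that it is independent of $x_3$ near the origin for small $t$.

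Use \eqref{frozen} with $\eta_0=\mathrm{id}$, and restrict to the field line $\{(x,0,0):x\ge0\}$, which lies in $\bar\Omega$ for small $x$. On it, $v=u_3\circ\eta$, $b_3$ and $J=1/(\rho\circ\eta)$ are $C^1$ functions of $(t,x)$. The total pressure does not depend on $x_3$, so
\[
\pa_tv=\pa_xb_3,\qquad\pa_t(Jb_3)=\pa_xv .
\]
Put $c=J^{-1/2}$ and $R_\pm=v\pm b_3/c$. Then
\begin{equation}\label{riem}
|(\pa_t\mp c\pa_x)R_\pm|\le C(|R_+|+|R_-|),\qquad R_\pm(0,x)=v_0(x):=\varepsilon e^{-1/x^2}.
\end{equation}
The map $\eta$ is the identity on the wall near the origin, and $\pa_x$ is tangent to the wall at the origin. Hence both $v$ and $Jb_3=\pa_x\eta_3$ vanish at $x=0$. That is,
\begin{equation}\label{both}
R_+(t,0)=R_-(t,0)=0 .
\end{equation}

For small $x_0>0$, the characteristic $\dot x=-c$ from $(0,x_0)$ reaches $x=0$ at a time $t_0\le Cx_0$. Let $\Delta$ be the region bounded by this curve and the two axes, and let $K=\sup_\Delta(|R_+|+|R_-|)$. Backward characteristics of either family stay in $\Delta$ until they meet one of the axes. Since $v_0$ is increasing, \eqref{riem} and \eqref{both} give $K\le2v_0(x_0)+Cx_0K$. So $K\le4v_0(x_0)$ for small $x_0$. Integrating \eqref{riem} along the characteristic from $(0,x_0)$, we obtain
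\[
R_+(t_0,0)\ge(1-Cx_0)v_0(x_0)>0 ,
\]
which contradicts \eqref{both}.
\end{proof}

\end{document}
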